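\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,times}

\newcommand{\ket}[1]{\vert{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}\vert}
\newcommand{\tn}[1]{\vert\!\vert\!\vert{#1}\vert\!\vert\!\vert}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Diamagnetism of the Mott Gap and a Converse to the Gauge-Away Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that, at strong coupling, a gauge field moves both edges of every
Mott lobe of the Bose-Hubbard model outward. On any finite graph of bounded
degree the displacement vanishes only for a pure gauge, and the admissible range
of couplings depends neither on the field nor on the size of the system. On the
square lattice the displacement is given by the lowest eigenvalue of the magnetic
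Laplacian, up to a small {\sl relative} error that is uniform over all fields.
The linear dependence of the critical hopping on a weak flux follows, near the
foot of each lobe, for the full quantum model. The mechanism is that all quantum
corrections which could compete with the field are bounded by the magnetic
kinetic energy of the defects.
\end{abstract}
\maketitle

Raman-assisted tunneling gives neutral atoms on an optical lattice the hopping
phases of charged particles \cite{JZ03}. Boada, Celi and Latorre \cite{BCL09}
observed that a rotation of the Raman beams can reduce these phases to a pure
gauge, and proposed the boundary of the Mott insulator (MI) \cite{FWGF89} as a
witness of this gauge-away effect. In their mean field computation, the critical
hopping returns almost linearly to its zero-field value as the flux is removed.

One half of this picture is exact, since a pure gauge can be undone by a unitary.
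The other half is that a true field is always seen, and always favors the MI. To
our knowledge it has only been obtained within approximations. Mean field theory
makes the critical hopping inversely proportional to the edge of the Hofstadter
spectrum \cite{ONT07,UO07}. The same edge enters the third-order expansion for a
single particle or hole in a uniform field \cite{NFM99}.

The known rigorous results do not decide the question. A field raises the ground
state energy of bosons at each particle number \cite{S76}, but the MI boundary is
a difference of two such energies. The comparison of correlations available for
classical rotors \cite{MMP78} concerns a different model. The MI is stable at
small hopping \cite{Y06,DFP23}, and its zero-field boundary has been located to
lowest order when each site holds at most two atoms \cite{FFU06}. A recent bound
on the charge gap of lattice fermions allows complex hopping, but depends only on
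its modulus \cite{G26}. Moreover, an absolute error of order $J^2/U$, with $J$
the hopping and $U$ the repulsion, would hide even the sign of the effect once
the flux falls below $J/U$. That is precisely the regime in which the field is
being gauged away.

Here we determine the displacement of the boundary with a relative error. The
field is arbitrary, the occupation numbers are not truncated, and any number of
particles or holes may be added. We first state the results and their
consequences for the experiment. The proof is given afterwards, in three steps.

Let $\Gamma$ be a connected graph in which every site has at most $z$ neighbors.
On a finite set of sites $\Lambda\subset\Gamma$ we consider
\begin{equation}
\begin{split}
H={}&-J\sum_{(x,y)}\tau_{xy}u_{xy}\,a^\dagger_xa_y\\
&+\frac U2\sum_xN_x(N_x-1)+U\sum_xv_xN_x\,,
\end{split}
\label{H}
\end{equation}
where $J,U>0$, $N_x=a_x^\dagger a_x$, and the first sum runs over oriented links.
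The amplitudes $\tau_{xy}=\tau_{yx}\in(0,1]$ allow for anisotropy, and $v_x$
describes a trap or disorder. A gauge field is a set of phases
$u_{xy}=\bar u_{yx}$. It is a pure gauge if $u_{xy}=e^{i(\chi_x-\chi_y)}$.

Fix a filling $n\ge1$, let $N_0=n|\Lambda|$, and let $E(N)$ be the lowest energy
of $N$ atoms. The edges of the $n$th lobe are
\begin{equation}
\begin{split}
\mu_+(u)&=\inf_{k\ge1}\frac{E(N_0+k)-E(N_0)}k\,,\\
\mu_-(u)&=\max_{1\le k\le N_0}\frac{E(N_0)-E(N_0-k)}k\,.
\end{split}
\label{edges}
\end{equation}
For $\mu_-<\mu<\mu_+$, every ground state at chemical potential $\mu$ has exactly
$N_0$ atoms. This definition makes no assumption on the order of the transition
or on the phase beyond it. We write
\[
\eps=\frac{(n+1)J}U\,,\qquad \eta=\eps+\sup_x|v_x|\,,
\]
together with $J_+=(n+1)J$ and $J_-=nJ$. Throughout, we assume that
$\eta\le\eta_0$ for a sufficiently small $\eta_0>0$. The number $\eta_0$, the
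constants $C$ and $K$, and the constants in $O(\cdot)$ depend only on $z$.

The strength of a field will be measured by a magnetic kinetic energy. For two
vectors $g,g'$ and a number $|u|\le1$, let
\[
F(g,g';u)=\|g\|^2+\|g'\|^2-2\,{\rm Re}\,u\langle g,g'\rangle\ge0\,.
\]
Given a positive function $f$ on $\Gamma$, and $\phi$ supported in $\Lambda$, put
$g_x=\phi_x/f_x$ and
\begin{equation}
\begin{split}
\cE(\phi)&=\sum_{\{x,y\}}\tau_{xy}f_xf_y\,F(g_x,g_y;u_{xy})\,,\\
\delta(u;f)&=\min_{\|\phi\|=1}\cE(\phi)\,.
\end{split}
\label{form}
\end{equation}
The sum runs over all unoriented links of $\Gamma$, and the minimum over scalar
$\phi$.

Our first result concerns any finite graph, $\Lambda=\Gamma$. {\it There are
positive functions $f^\pm$, independent of $u$, such that for every gauge field}
\begin{equation}
\pm\left[\mu_\pm(u)-\mu_\pm(1)\right]=J_\pm\,\delta(u;f^\pm)\,[1+O(\eta)]\,.
\label{main1}
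\end{equation}
{\it In particular,}
\begin{equation}
\mu_-(u)\le\mu_-(1)<\mu_+(1)\le\mu_+(u)\,,
\label{dia}
\end{equation}
{\it and either outer inequality is an equality if and only if $u$ is a pure
gauge.} The last statement follows from Eq.~\ref{main1} because $\delta=0$ means
that $g_x=u_{xy}g_y$ on every link for some $g\ne0$. Then $|g|$ is constant and
$u_{xy}=g_x/g_y$.

Some restriction on $J/U$ is necessary here. On a single square plaquette with
$\tau=1$, as $U\to0$, the edge $\mu_-$ tends to $-2J$ without flux and to
$-\sqrt2J$ with half a flux quantum. This violates Eq.~\ref{dia}.

Our second result makes the displacement explicit on $\Gamma=\mathbb Z^d$, with
$\tau=1$ and $v=0$. Let $T_u$ be the matrix with entries $u_{xy}$ on the links
inside $\Lambda$. {\it There are convergent power series $\mu^0_\pm$ in $J$ such
that, for every finite $\Lambda$ and all link variables with $|u_{xy}|\le1$,}
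\begin{equation}
\pm\left[\mu_\pm(u)-\mu^0_\pm\right]=J_\pm\left(2d-\|T_u\|\right)[1+O(\eps)]\,.
\label{main2}
\end{equation}
As $\Lambda$ grows through cubes, $\|T_u\|$ increases to the norm on the infinite
lattice. We define the infinite-volume edges as $\liminf\mu_+$ and
$\limsup\mu_-$. They also obey Eq.~\ref{main2}, and for $u=1$ they equal
$\mu^0_\pm$.

Let us apply this to a gauge field on the infinite square lattice. Fix
$\mu=U(n-s)$ or $\mu=U(n-1+s)$, with $s>0$ small, and let $J_c(u)$ be the infimum
of the hoppings at which $\mu$ is outside the lobe. We shall deduce from
Eq.~\ref{main2} that, uniformly in $u$,
\begin{equation}
1-\frac{J_c(1)}{J_c(u)}=\left(1-\frac{\|T_u\|}4\right)[1+O(s)]\,.
\label{Jc}
\end{equation}
Thus the mean field law $J_c\propto1/\|T_u\|$ gives the true displacement to
relative accuracy $O(s)$, however weak or irregular the field.

For a uniform flux of $\Phi$ quanta per plaquette, rational or not, it is known
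that $\|T_u\|=4-2\pi|\Phi|+O(\Phi^2)$ \cite{HS88,RB90}. Therefore
\begin{equation}
\frac{J_c(\Phi)}{J_c(0)}=1+\frac\pi2|\Phi|\,\big[1+O(s)+O(|\Phi|)\big]\,.
\label{cusp}
\end{equation}
In the setup of Ref.~\cite{BCL09} one has $\Phi=\alpha\cos\theta$, with $\theta$
the Raman angle. The critical hopping therefore has a cusp-shaped minimum at the
gauge-away angle $\theta=\pi/2$.

On the infinite lattice the witness has a blind spot, which can be described
exactly. The edges keep their zero-field values if and only if, for every $\ell$
and every $\Phi_0>0$, some $\ell\times\ell$ square has all its plaquette fluxes
within $\Phi_0$ of an integer. Every periodic flux pattern is thus detected
unless it is a pure gauge. Independent random fluxes, with a common distribution
whose support contains zero, are almost surely not detected.

We now turn to the proof. The first step is to decouple the MI and its single
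defects from all other states. Local rotations of this kind go back to
Ref.~\cite{DFFR96}, and the use of energy denominators to offset the size of a
cluster to Ref.~\cite{KT83}. Our norm is related to the word norms of
Ref.~\cite{DKLOR24}. One-particle subspaces were constructed by other methods in
Refs.~\cite{DK02,Y04}. We need a version that allows unbounded occupations and
keeps track of the link variables, so we give it in full.

Put $q_x=N_x-n$, $Q=\sum_xq_x$ and $t_{xy}=\tau_{xy}u_{xy}$, with $u=0$ on links
not contained in $\Lambda$. Up to a constant,
$H=U(n-\frac12)Q+U(H_0+\eps V)$, where
\[
H_0=\sum_x\left(\tfrac12q_x^2+v_xq_x\right),\quad
V=-\sum_{(x,y)}\frac{t_{xy}\,a_x^\dagger a_y}{n+1}\,.
\]
A configuration $l$ is a finitely supported list of values of the $q_x$. Let
$\omega(l)$ be its $H_0$ energy and $|l|=\sum_x|l_x|$. We call $l$ {\sl simple}
if $|l|\le1$. For an input $l$ and an output $k$, define
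\[
e_{kl}=\bigotimes_{x\in S}\ket{k_x}\bra{l_x}\,,\qquad S=\supp k\cup\supp l\,,
\]
acting as the identity outside $S$. Every local operator has a unique expansion
in the $e_{kl}$, obtained from
\begin{equation}
\ket0\bra0=1-\sum_{a\ne0}\ket a\bra a\,.
\label{vac}
\end{equation}

For the moment we work on all of $\Gamma$, regard the $t_{xy}$ as independent
symbols, and drop multiples of the identity. Our operators will be real
combinations of {\sl terms} $t^Me_{kl}$. Here $M$ is a multiset of oriented
links, $t^M$ is the product of their symbols, and the number of links is the
degree. Every term will satisfy
\begin{equation}
\begin{gathered}
M\text{ is connected},\qquad S\subset\{\text{vertices of }M\}\,,\\
k-l=\sum_{(x,y)\in M}(1_x-1_y)\,,
\end{gathered}
\label{cov}
\end{equation}
where $1_x$ is one particle at $x$. This holds for $V$. It is preserved by
commutators, since terms with disjoint supports commute. Taking the adjoint
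exchanges $k$ with $l$ and reverses the links.

A {\sl block} collects the terms with given $M$, $\supp k$ and $\supp l$. By
Eq.~\ref{cov}, they are labeled by $l$ alone. The size of a block is the supremum
of $|{\rm coefficient}|/w(l)$, where $w(l)=\max(1,\max_x|l_x|)$. We use two
norms,
\begin{align*}
\|X\|&=\sup_x\sum_{{\rm blocks},\,S\ni x}2^{|S|}\,{\rm size}\,,\\
\tn G&=\sup_x\sum_{{\rm terms},\,S\ni x}2^{|S|}(|k|+|l|)\,|{\rm coefficient}|\,.
\end{align*}
In $V$ there are at most nine blocks per oriented link, each of size at most $2$.
Hence $\|V\|\le144z$ for every $n$.

We claim that, for small $\eps$, there are a number-conserving unitary $\cU$ and
a number $c$ with
\begin{equation}
\begin{gathered}
\hat H\equiv\cU^\dagger(H_0+\eps V)\,\cU=c+H_0+\sum_{m\ge1}\eps^mD_m\,,\\
\|D_m\|\le K^m\,.
\end{gathered}
\label{normal}
\end{equation}
Here $D_m$ is self-adjoint and of degree $m$, and in each of its terms either
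both $k$ and $l$ are simple or neither is.

Let $P$ retain the terms whose input is simple and whose output is not. Starting
from $V_1=V$, define
\begin{equation}
\begin{split}
(m-1)V_m&=\textstyle\sum_{j<m}[V_j,G_{m-j}]\,,\\
Y_m&=V_m+\textstyle\sum_{j<m}[D_j,G_{m-j}]\,,\\
mD_m&=Y_m+[H_0,G_m]\,.
\end{split}
\label{rec}
\end{equation}
We take $G_m=G_m^+-(G_m^+)^\dagger$, where $G_m^+$ is $PY_m$ with each term
divided by $\omega(l)-\omega(k)$. Then $[H_0,G_m]=-PY_m-(PY_m)^\dagger$. Since
$Y_m$ is self-adjoint, $mD_m$ is $Y_m$ with the unwanted terms deleted.

In a term of $PY_m$, either $l=0$, or $|l|=1$ and charge conservation forces
$|k|\ge3$. In both cases $\frac12\sum_x(k_x^2-l_x^2)\ge\frac14(|k|+|l|)$. For
$|v_x|\le\frac18$ it follows that $\omega(k)-\omega(l)\ge\frac18(|k|+|l|)$. A
block has at most two simple inputs, so
\begin{equation}
\tn{G_m}\le32\,\|PY_m\|\,.
\label{Gbound}
\end{equation}

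Convergence rests on two commutator bounds. If $X$ has degree $j$, then
\begin{equation}
\begin{split}
\|[X,G]\|&\le2(j+2)\,\|X\|\,\tn G\,,\\
\|P[D_j,G]\|&\le6\,\|D_j\|\,\tn G\,.
\end{split}
\label{comm}
\end{equation}
To see this, multiply a block of support $S$, in either order, by one term
$t^{M'}e_{k'l'}$ whose support $S'$ meets $S$. The result is a product of
one-site matrix units. A factor $\ket0\bra0$ appears on a set $Z\subset S\cap S'$
that is the same throughout the block. Expanding by Eq.~\ref{vac} gives $2^{|Z|}$
blocks, of total weight $2^{|S\cup S'|}(3/2)^{|Z|}\le2^{|S|+|S'|}$.

Each term of these blocks comes from a single term of the original one. The
original input $l$ agrees on $\supp l$ with the new input, except that it equals
$k'$ on $S\cap S'$ when $e_{k'l'}$ acts first. The size of each new block is
therefore at most the original size times the factor
\[
\max\Big(1,\max_{y\in S\cap S'}|k'_y|\Big)\le
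\sum_{y\in S\cap S'}\left(|k'_y|+|l'_y|\right).
\]
Now sum over all pairs that contribute at a site $x$. If $x\in S'$, we sum over
the blocks containing $y$, then over $y\in S'$, and obtain at most $\|X\|\tn G$.
If $x\in S$, we sum over the terms containing $y$, then over the at most $j+1$
sites $y\in S$, and obtain at most $(j+1)\|X\|\tn G$. The two orders of
multiplication give the first bound.

For the second bound, mark at most two sites in each block of $D_j$. If
$|S|\le2$, mark all of $S$. Otherwise no input of the block is simple, and we
mark two sites of $\supp l$, or its only site. If $S'$ misses the marked sites,
the input of either product agrees with $l$ there. It is then not simple, and $P$
removes the product. So $j+1$ may be replaced by $2$ in the above count, which
proves Eq.~\ref{comm}.

For $m\ge2$, Eqs.~\ref{rec}--\ref{comm} now give
\begin{align*}
\|V_m\|&\le6\textstyle\sum_{j<m}\|V_j\|\,\tn{G_{m-j}}\,,\\
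\|D_m\|&\le\|V_m\|+3\textstyle\sum_{j<m}\|D_j\|\,\tn{G_{m-j}}\,,\\
\tn{G_m}&\le32\|V_m\|+192\textstyle\sum_{j<m}\|D_j\|\,\tn{G_{m-j}}\,.
\end{align*}
The sum $\sigma_m$ of the three left-hand sides obeys
$\sigma_m\le204\sum_{j<m}\sigma_j\sigma_{m-j}$, with $\sigma_1\le34\|V\|$.
Comparison with the Catalan numbers yields $\sigma_m\le(816\sigma_1)^m\le K^m$,
where $K=4\times10^6z$.

Finally, give the $t_{xy}$ their actual values. By Eq.~\ref{cov}, the surviving
terms act inside $\Lambda$. At fixed particle number the space is
finite-dimensional, $w$ is bounded, and each block is a weighted shift. Hence
$G=\sum\eps^{m-1}G_m$, $\tilde V=\sum\eps^{m-1}V_m$ and
$\tilde H=H_0+\sum\eps^mD_m$ converge for $K\eps<1$. With a prime denoting
$d/d\eps$, Eq.~\ref{rec} says that $\tilde V'=[\tilde V,G]$ and
$\tilde H'=\tilde V+[\tilde H,G]$, up to scalars that do not depend on the
particle number. Let $\cU$ solve $\cU'=\cU G$ with $\cU(0)=1$. It is unitary
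because $G^\dagger=-G$. Up to scalars, $(\cU\tilde V\cU^\dagger)'=0$, and so
$(\cU\tilde H\cU^\dagger)'=V$. This proves Eq.~\ref{normal}.

The second step is to find the function $f$. We treat particles, and return to
holes below. Let $b_x=\ket0\bra1$ at site $x$, so that $e_{kl}=b_x^\dagger b_y$
for $k=1_x$ and $l=1_y$. These terms of $\hat H$, together with the potential,
define the one-particle matrix
\begin{equation}
h_{xy}(u)=v_x\delta_{xy}+\sum_M\xi(M,x,y)\,u^M\,.
\label{h}
\end{equation}
The coefficients $\xi$ are real, independent of $u$, and unchanged when $M$ is
reversed and $x,y$ are exchanged. In degree one, $\xi=-\kappa\tau_{xy}$ with
$\kappa=J_+/U$. In degree $m$, the sum of $|\xi|/(\eps^m\tau^M)$ over $M$ and $y$
is at most $K^m$. By Eq.~\ref{cov} and Euler's theorem, the links of $M$ can be
ordered into a walk from $x$ to $y$. Thus $u^M$ is the product of the link
variables along that walk.

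We need $f>0$ and a number $\lambda$ such that, with $\rho=2(z+4)\eta$,
\begin{equation}
h(1)f=\lambda f\,,\quad|\lambda|\le(z+2)\eta\,,\quad
\eps\tau_{xy}f_y\le\rho f_x
\label{f}
\end{equation}
on all links. On $\mathbb Z^d$ with $\tau=1$ and $v=0$, translation invariance
allows $f=1$. Then $\lambda=-2d\kappa+O(\eps^2)$ is a convergent power series.

On a finite graph write $h(1)=v-\kappa\tau+B$, where $B$ contains the degrees
$m\ge2$. Consider the functions $f\ge0$ with $\sum_xf_x=1$ that obey the last
inequality of Eq.~\ref{f}. They form a compact convex set, which contains the
constant function. They are strictly positive because $\Gamma$ is connected.
Iterating the inequality along walks gives
$|(Bf)_x|\le\sum_{m\ge2}(K\rho)^mf_x\le\eta f_x$.

Let $\tilde f$ be the normalized positive ground state of $v+Bf/f-\kappa\tau$,
with $Bf/f$ regarded as a potential. It is unique by the Perron-Frobenius
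theorem, and so depends continuously on $f$. Its eigenvalue has modulus at most
$(z+2)\eta$, and the eigenvalue equation gives
$\kappa\sum_y\tau_{xy}\tilde f_y\le(z+4)\eta\tilde f_x$. Since
$\kappa\ge\eps/2$, the function $\tilde f$ lies in the same convex set. Brouwer's
theorem provides a fixed point $\tilde f=f$, which satisfies Eq.~\ref{f}.

The third step is to bound all corrections by the kinetic energy. Take a
normalized state $\psi$ of charge $Q$, and put $\phi_x=b_x\psi$ in $\Lambda$ and
$\phi_x=0$ outside. Define $g$ and $\cE$ by Eq.~\ref{form}, now with vector
values. Let $p_x=b_x^\dagger b_x$ and $N_1=\sum_x\langle p_x\rangle$. Applying
the definition of $\delta$ to each component of $\phi$ gives $\cE\ge\delta N_1$.

For a walk $\gamma=(x_0,\dots,x_r)$ from $x$ to $y$, with link variables $u_i$
and product $u_\gamma$, we have
\begin{equation}
F(g_x,g_y;u_\gamma)\le r\sum_{i=1}^rF(g_{x_{i-1}},g_{x_i};u_i)\,.
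\label{walk}
\end{equation}
If all $|u_i|=1$, then $F(g,g';u)=\|g-ug'\|^2$, and this follows from telescoping
and the Cauchy-Schwarz inequality. Treating the $u_i$ as independent, both sides
are affine in each of them. The inequality therefore extends to $|u_i|\le1$.

Let $\tau_\gamma$ be the product of the amplitudes along $\gamma$. Using
Eq.~\ref{f} on each side of the $i$th link, we find
$\eps^r\tau_\gamma f_xf_y\le\eps\rho^{r-1}\tau_{x_{i-1}x_i}f_{x_{i-1}}f_{x_i}$.
Hence
\begin{equation}
\eps^r\tau_\gamma f_xf_y\,F(g_x,g_y;u_\gamma)\le r^2\eps\rho^{r-1}\cE(x,r)\,,
\label{walk2}
\end{equation}
where $\cE(x,r)$ is the part of $\cE$ carried by links within distance $r$ of
$x$. Note that $\sum_x\cE(x,r)\le(z+1)^r\cE$.

The same quantity controls the probability that two particles are close. Let
$x\ne y$, labeled so that $f_x\le f_y$, and apply Eq.~\ref{walk2} to the vectors
$p_yg$. Inserting a projector does not increase any $F$. Also $p_yg_y=0$ and
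$f_x^2\|p_yg_x\|^2=\langle p_xp_y\rangle$. We obtain
\begin{equation}
\eps^r\tau_\gamma\langle p_xp_y\rangle\le r^2\eps\rho^{r-1}\cE(x,r)\,.
\label{pair}
\end{equation}

The equation $h(1)f=\lambda f$ and the symmetry of $\xi$ give the ground state
representation
\begin{equation}
\langle\phi,(h(u)-\lambda)\phi\rangle
=-\frac12\sum_{M,x,y}\xi\,f_xf_y\,F(g_x,g_y;u^M)\,.
\label{gsr}
\end{equation}
Degree one contributes exactly $\kappa\cE$. By Eq.~\ref{walk2}, degree $m$
contributes at most $m^2K^m(z+1)^m\eps\rho^{m-1}\cE$ in modulus. Summing over
$m\ge2$,
\begin{equation}
\big|\langle\phi,h(u)\phi\rangle-\lambda N_1-\kappa\cE\big|\le C\eps\eta\,\cE\,.
\label{onebody}
\end{equation}

It remains to estimate the sum $R$ of all other terms of $\sum_m\eps^mD_m$. Call
a configuration {\sl light} if its entries are $0$ or $1$, and {\sl heavy}
otherwise. Heavy sites are penalized by $W=\frac12\sum_xq_x(q_x-1)\ge0$. Let
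$\Pi(l)$ be the probability, in $\psi$, that $q$ agrees with $l$ on $\supp l$.
Then $|\langle e_{kl}\rangle|\le\sqrt{\Pi(k)\Pi(l)}$. Put $\zeta(l)=16K\eps\le1$
for light $l$, and $\zeta(l)=1$ for heavy $l$. The terms of $R$ are closed under
taking adjoints, so the arithmetic-geometric mean inequality gives
\begin{equation}
|\langle R\rangle|\le\sum_{\rm terms}\eps^m\tau^M\,|{\rm coefficient}|\,
\frac{\zeta(l)}{\zeta(k)}\,\Pi(l)\,.
\label{rest}
\end{equation}

For a heavy input, $w(l)\le\sum_xl_x(l_x-1)$. Different inputs in one block
describe disjoint events. The sum of $w(l)\Pi(l)$ over the heavy inputs of a
block is thus at most $\sum_{x\in S}\langle q_x(q_x-1)\rangle$. Their total
contribution to Eq.~\ref{rest} is at most
\[
\frac{2\langle W\rangle}{16K\eps}\sum_{m\ge1}(K\eps)^m\le\frac14\langle W\rangle\,.
\]

A block has at most one light input. If this input occurs in $R$, it is not
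simple, so it contains two particles, at sites $x$ and $y$. They are joined by a
path in $M$ of length $r\le m$. Since $\eps\le\rho$, Eq.~\ref{pair} gives
$\eps^m\tau^M\Pi(l)\le m^2\eps\rho^{m-1}\cE(x,m)$. For $m\ge2$ we use
$\zeta(l)/\zeta(k)\le1$. For $m=1$ the input has a particle at each end of the
link. The output is then heavy, and $\zeta(l)/\zeta(k)=16K\eps$. Summing as
before, we conclude that
\begin{equation}
|\langle R\rangle|\le\tfrac14\langle W\rangle+C\eps\eta\,\cE\,.
\label{rest2}
\end{equation}

We can now collect the estimates. Observe that
\[
H_0=\tfrac12Q+W+\sum_xv_xp_x+\sum_xv_x(q_x-p_x)\,,
\]
and that $\sum_x|q_x-p_x|\le2W$. Equations~\ref{onebody} and \ref{rest2} imply
\[
\langle\hat H\rangle-c\ge\tfrac12Q+\left(\tfrac34-2\eta\right)\langle W\rangle
+\nu N_1\,,
\]
where $\nu=\lambda+(\kappa-C\eps\eta)\delta$. A trial function on one site shows
that $\kappa\delta\le z\rho$, so $\nu=O(\eta)$. Since
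$|N_1-Q|\le2\langle W\rangle$, we arrive at
\begin{equation}
\hat H-c\ge\left(\tfrac12+\nu\right)Q+\tfrac12W
\label{lower}
\end{equation}
in every charge sector.

No term of $D_m$ has input $l=0$, so the state $q\equiv0$ has energy $c$. By
Eq.~\ref{lower} it is the ground state for $Q=0$, and each added atom costs at
least $\frac12+\nu$. Conversely, $R$ annihilates a state with a single particle.
Take the minimizer in Eq.~\ref{form} as the wave function of that particle. By
Eq.~\ref{onebody}, it costs at most
$\frac12+\lambda+(\kappa+C\eps\eta)\delta$.

For holes, the second and third steps are repeated with $q$, $v$ and $u$ replaced
by $-q$, $-v$ and $\bar u$, and with $\kappa=J_-/U\in[\eps/2,\eps]$. Complex
conjugation shows that $\delta(\bar u;f)=\delta(u;f)$. Restoring the units, we
have proved that
\begin{equation}
\begin{split}
\pm\left[\mu_\pm(u)-U(n-\tfrac12)\right]={}&U\left(\tfrac12+\lambda_\pm\right)\\
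&+J_\pm\,\delta(u;f^\pm)\,[1+O(\eta)]\,.
\end{split}
\label{final}
\end{equation}
On a finite graph $\delta(1;f)=0$, and Eqs.~\ref{main1} and \ref{dia} follow. On
$\mathbb Z^d$ we have $\cE(\phi)=2d\|\phi\|^2-\langle\phi,T_u\phi\rangle$. The
lattice is bipartite, so $\delta=2d-\|T_u\|$. This is Eq.~\ref{main2}, with
$\mu^0_\pm=U(n-\frac12)\pm U(\frac12+\lambda_\pm)$.

Three points about the square lattice are still pending. The first is
Eq.~\ref{Jc}. For $\mu=U(n-s)$, let $J_*$ solve $\mu_+^0=\mu$. Then
$(n+1)J_*/U=s/4+O(s^2)$. For $J\le4J_*$ the lower edge stays below $\mu$, while
Eq.~\ref{main2} and the convergent series for $\lambda_+$ give
\[
\frac{\mu_+(u)-\mu}{n+1}=-4(J-J_*)[1+O(s)]+J\delta\,[1+O(s)]\,.
\]
This is positive for $J<J_*$. For $J\ge J_*$, it is positive when
$1-J_*/J<\frac14\delta(1-Cs)$ and negative when $1-J_*/J>\frac14\delta(1+Cs)$.
Acting with $T_u$ on one site shows that $\|T_u\|\ge2$. Hence $\delta\le2$, and
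the sign changes before $J=4J_*$. Since $J_c(1)=J_*$, Eq.~\ref{Jc} follows. The
lower edge is treated in the same way.

The second point is the description of the blind spot, that is, of the fields
with $\delta=0$. Suppose that an $\ell\times\ell$ square has all its fluxes
within $\Phi_0$ of an integer. In a Landau gauge, $|u_{xy}-1|\le2\pi\ell\Phi_0$
on this square. Its zero-field Dirichlet ground state then gives
$\delta\le C(\ell^{-2}+\ell\Phi_0)$. If such squares exist for all $\ell$ and
$\Phi_0$, then $\delta=0$. If none exists for some $\ell$ and $\Phi_0<1/2$, every
site $x$ lies on a closed walk of length at most $r=4\ell+4$ with
$|1-u_\gamma|\ge2\sin\pi\Phi_0$. Equation~\ref{walk} gives
$4\sin^2(\pi\Phi_0)|\phi_x|^2\le r^2\cE(x,r)$. Summing over $x$ shows that
$\delta>0$.

The third point is that, for a periodic flux pattern, Eq.~\ref{main2} also
locates the end of the density plateau in the bulk. Take a finitely supported
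$\phi$ that almost minimizes $\cE$. Fill a large square with gauge-equivalent
translates of $\phi$, with supports at least a distance $L$ apart and one
particle in each. A term of $R$ can contribute to the energy of this state only
if it has degree at least $L$. So $R$ adds at most $\sum_{m\ge L}(K\eps)^m$ per
particle. If $\mu$ exceeds the upper estimate for $\mu_+$ in Eq.~\ref{main2}, and
$L$ is large, this state lies below the MI by an amount proportional to the
volume. Each added atom gains at most $\mu-\mu_+$. The ground state density
therefore exceeds $n$ by an amount bounded below uniformly in the volume. The
same argument applies to holes.

In conclusion, the MI boundary of the Bose-Hubbard model is a faithful witness of
the gauge-away effect at strong coupling. On a finite lattice it returns to its
zero-field position exactly when the field becomes a pure gauge, and
Eqs.~\ref{main2}--\ref{cusp} give the rate of return. The value of $\eta_0$ that
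our proof provides is very small, and we have not tried to optimize it. In
particular, we do not reach the transition at $\mu=U/2$ computed in
Ref.~\cite{BCL09}, and we do not prove that the adjacent phase is superfluid.
Whether Eq.~\ref{dia} holds on the infinite square lattice up to the tip of the
lobe is left open.

\end{document}
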